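\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}

\title{A short proof for the counterexamples to Dujella's conjecture on integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To a Diophantine triple $\{a,b,c\}$ one attaches the elliptic curve
$$y^2=(ax+1)(bx+1)(cx+1).$$
A.~Jurasi\'c and M.~Jurasi\'c disproved Dujella's conjecture on its integral
points. They found an infinite family of triples $\{5,115,c\}$, each with an
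integral point at which $x>0$ and none of the three factors is a square.
We give a short proof of their theorem in full. Integrality comes from one
linear recurrence for $c$. Two of the factors, after multiplication by a
square, lie between consecutive squares, and the third can be a square only
if these two are.
\end{abstract}

\noindent\textbf{Keywords.} Diophantine triples; elliptic curves; integral points;
linear recurrences.

\noindent\textbf{2020 Mathematics Subject Classification.} 11D09, 11G05.

\section{Introduction}

Three distinct positive integers $a,b,c$ form a \emph{Diophantine triple} if
$ab+1=r^2$, $ac+1=s^2$ and $bc+1=t^2$ for some positive integers $r,s,t$.
The search for a fourth element leads to the elliptic curve
\begin{equation}\label{eq:curve}
 y^2=(ax+1)(bx+1)(cx+1)
\end{equation}
(see \cite{Dujella2001,DujellaBook}). Each factor on the right is a square at
$x=0$ and at
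\[
 x=d_\pm=a+b+c+2abc\pm2rst.
\]
Dujella conjectured that \eqref{eq:curve} has no integral point with any other
$x$, apart from $(-1,0)$ for triples containing $1$
\cite[Conjecture~1.4.5]{DujellaBook}. He also asked whether, at least, the three
factors are squares at all integral points with $x\ne-1$
\cite[Problem~4.8]{DujellaOpen}. Results in this direction were obtained for
the triples $\{1,3,c\}$ in \cite{DujellaPetho2000} and for Fibonacci triples in
\cite{Dujella2001,Dujella2026}. A.~Jurasi\'c and M.~Jurasi\'c
\cite[Theorem~3.1]{JJ} showed that both statements fail. They used the
factorization
\begin{equation}\label{eq:factorization}
 cx+1=(ax+1)(bx+1)\qquad\text{for}\quad c=abx+a+b,
\end{equation}
with $\{a,b\}=\{5,115\}$ and with $c$ taken from an orbit of solutions of
$T^2-23S^2=-22$. Their proof, the only one known to us, obtains the integrality
of $x$ from binomial expansions in $\Z[\sqrt{23}]$ modulo $125$ and modulo $23$.
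It excludes squares by computing powers of a unit modulo $11$ and modulo the
auxiliary prime $2851$, and then applying quadratic reciprocity.

The family, the theorem and the use of \eqref{eq:factorization} all belong to
\cite{JJ}. Our contribution is to replace these four computations by two
observations. The first is that $c=abx+a+b$ implies
\[
 a^2(bx+1)=s^2-r^2,\qquad b^2(ax+1)=t^2-r^2.
\]
As $r$ is fixed while $s$ and $t$ are large, these numbers are too close to
$s^2$ and $t^2$ to be squares. A greatest common divisor argument then settles
the third factor. The second is that, along the orbit, $c$ has constant second
difference modulo $4ab$. The integrality of $x$ is therefore decided by one
quadratic polynomial in the index.

The tools are standard. Linear recurrences for the extensions of a Diophantine
pair are classical, and the reduction of a recurrence to a quadratic polynomial
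in the index is borrowed from the congruence method of Dujella and Peth\H{o}
\cite{DujellaPetho1998}. The greatest common divisor step is familiar from
$2$-descent on \eqref{eq:curve}, as in \cite{DujellaPetho2000,Dujella2026}.
The proofs below use no result from any of these papers.

\section{The nonsquare criterion and the recurrence}

We first treat the three factors. For this we do not need to know how the
triple was obtained.

\begin{proposition}\label{prop:nonsquare}
Let $x\geq32$ be a multiple of $4$ and let $c=575x+120$. Suppose that
$5c+1=S^2$ and $115c+1=T^2$ for positive integers $S,T$. Then none of
$5x+1$, $115x+1$, $cx+1$ is a square.
\end{proposition}

\begin{proof}
Put $A=5x+1$ and $B=115x+1$, so that $cx+1=AB$. From $c=5B+115=115A+5$ we get
\[
 5^2B=S^2-576,\qquad 115^2A=T^2-576.
\]
Here $T>S>300$, because $S^2>2875\cdot32=92000$. For $n>300$ we have
$(n-1)^2<n^2-576<n^2$. Hence neither $A$ nor $B$ is a square.

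Suppose that $AB$ is a square, and let $g=\gcd(A,B)$. The coprime positive
integers $A/g$ and $B/g$ have a square product, so $B=gm^2$ with $m\in\Z$.
Since $B\equiv1\pmod4$, the number $m$ is odd and $g\equiv1\pmod4$. But $g$
divides $23A-B=22$, so $g=1$. Then $B$ is a square, a contradiction.
\end{proof}

We now turn to the orbit used in \cite{JJ}. For $k\geq0$, define positive
integers $T_k,S_k$ and rational numbers $c_k,x_k$ by
\begin{equation}\label{eq:definitions}
 T_k+S_k\sqrt{23}=(1+\sqrt{23})(24+5\sqrt{23})^k,\qquad
 c_k=\frac{S_k^2-1}{5},\qquad x_k=\frac{c_k-120}{575}.
\end{equation}
As $24+5\sqrt{23}$ has norm $1$, we have $T_k^2-23S_k^2=-22$, and so
\begin{equation}\label{eq:squares}
 5c_k+1=S_k^2,\qquad 115c_k+1=T_k^2.
\end{equation}

\begin{lemma}\label{lem:recurrence}
The numbers $c_0=0$, $c_1=168$, $c_2=386976,\ldots$ form a strictly increasing
sequence of integers, and
\begin{equation}\label{eq:quadratic}
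 c_k\equiv120k^2+48k\pmod{2300}\qquad\text{for all }k\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The values of $c_0$ and $c_1$ come from $S_0=1$ and $S_1=29$. For $k\geq1$,
multiplication by $(24+5\sqrt{23})^{\pm1}=24\pm5\sqrt{23}$ gives
$S_{k\pm1}=24S_k\pm5T_k$. Adding the squares of these two equations and using
\eqref{eq:squares}, we find
\[
 5(c_{k+1}+c_{k-1})+2=1152S_k^2+50T_k^2=11510c_k+1202,
\]
that is,
\begin{equation}\label{eq:recurrence}
 (c_{k+1}-c_k)-(c_k-c_{k-1})=2300c_k+240.
\end{equation}
This gives $c_2$, and shows by induction that the $c_k$ are integers and
increase strictly. Modulo $2300$, both sides of \eqref{eq:quadratic} start
with $0,168$ and have second difference $240$, so they agree for all $k$.
\end{proof}

\section{The family of counterexamples}

We can now prove the theorem of \cite{JJ}.

\begin{theorem}[A.~Jurasi\'c and M.~Jurasi\'c]\label{thm:main}
Let $\mathcal A$ be the set of integers $k\geq0$ with $k\equiv15$ or
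$440\pmod{575}$. For $k\in\mathcal A$, take $c_k,x_k$ from
\eqref{eq:definitions} and let $y_k=c_kx_k+1$. Then:
\begin{enumerate}
\item the numbers $c_k,x_k,y_k$ are positive integers, and $\{5,115,c_k\}$ is a
Diophantine triple;
\item the integral points $(x_k,\pm y_k)$ lie on the curve
$y^2=(5x+1)(115x+1)(c_kx+1)$;
\item none of $5x_k+1$, $115x_k+1$, $c_kx_k+1$ is a square.
\end{enumerate}
Different indices in $\mathcal A$ give different triples and different points,
and $c_{15}$ is the smallest $c_k$ with $k\in\mathcal A$.
\end{theorem}

\begin{proof}
Put $q(k)=5k^2+2k-5$. By Lemma~\ref{lem:recurrence},
\begin{equation}\label{eq:integrality}
 c_k-120\equiv24\,q(k)\pmod{4\cdot575}.
\end{equation}
Let $k\in\mathcal A$. Since $q(15)=2\cdot575$ and $q(440)=1685\cdot575$, we have
$575\mid q(k)$. Thus $x_k$ is an integer divisible by $4$. Also
$c_k>c_2=386976$, so $x_k>32$. Together with \eqref{eq:squares} and
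$5\cdot115+1=24^2$, this proves the first assertion.

From $c_k=575x_k+120$ we get $(5x_k+1)(115x_k+1)=c_kx_k+1=y_k$, which proves the
second assertion. The third is Proposition~\ref{prop:nonsquare}. The last
sentence holds because $c_k$ and $x_k$ increase strictly with $k$ and
$\min\mathcal A=15$.
\end{proof}

\begin{corollary}[{\cite[Corollary~3.2]{JJ}}]
If $k\in\mathcal A$, then $x_k$ is none of $-1,0,d_-,d_+$. Thus
\cite[Conjecture~1.4.5]{DujellaBook} fails, and the answer to
\cite[Problem~4.8]{DujellaOpen} is no.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $x_k$ is positive and $5x_k+1$ is not a square. On the
other hand, $d_\pm=120+1151c_k\pm48S_kT_k$, so \eqref{eq:squares} gives
$5d_\pm+1=(5T_k\pm24S_k)^2$.
\end{proof}

\section{The least index and the second orbit}

The proof is complete, but two further facts follow from it at once.

\begin{remark}
The set $\mathcal A$ contains every $k\geq0$ for which $x_k$ is an integer, as was
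shown in \cite[Lemma~2.4]{JJ}. Indeed, $q(k)=(k-15)(5k+77)+1150$, and $5k+77$ is
prime to $5$. By \eqref{eq:integrality}, $x_k$ is therefore an integer exactly
when $k\equiv15\pmod{25}$ and $k\equiv15$ or $3\pmod{23}$, that is, when
$k\in\mathcal A$. In particular, no index below $15$ can be used. The decimal
expansions of $c_{15}$ and $x_{15}$ are given in \cite[Section~4]{JJ}.
\end{remark}

\begin{remark}
Replace $1+\sqrt{23}$ by $-1+\sqrt{23}$ in \eqref{eq:definitions}, so that $T_k$
and $S_k$ are positive for $k\geq1$. Then \eqref{eq:squares} and
\eqref{eq:recurrence} still hold, now with $c_0=0$, $c_1=72$, $c_2=165984$, and
\eqref{eq:quadratic} becomes $c_k\equiv120k^2-48k\pmod{2300}$. The proof of
Theorem~\ref{thm:main}, with $q(-k)$ in place of $q(k)$, gives its three
assertions for all $k\geq0$ with $k\equiv135$ or $560\pmod{575}$. The integrality
of these points was noted in \cite[Remark~2.5]{JJ}, where the index is smaller
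by one. Proposition~\ref{prop:nonsquare} adds that all three factors are
nonsquares at these points too.
\end{remark}

\section*{Declaration on the use of generative AI}

This note was written by an AI model. Its proofs rely on no computer
calculation.

\end{document}
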